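# Amenable ultraproducts of convolution algebras are finite-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider Banach algebras that are preduals of von Neumann algebras and in which products of positive elements are positive. We prove that a countably incomplete ultraproduct of such algebras can be amenable, or operator amenable, only if it is finite-dimensional. This extends the theorems of Daws and Soroushmehr on $L^1(G)$ to all locally compact quantum groups, all Lau algebras, and weighted group and semigroup algebras. It also proves the conjecture of Forrest, Runde and Schlitt on Fourier algebras. In addition, we characterise ultra-amenability for arbitrary Banach algebras and show that it is equivalent to amenability of all the algebras $\ell^\infty(I,A)$, answering a question of Daws.

## 1. Introduction

A Banach algebra $A$ is *ultra-amenable* if every ultrapower $A_{\mathcal U}$ is amenable. *Operator ultra-amenability* of a completely contractive Banach algebra is defined in the same way. An ultrafilter is *countably incomplete* if it contains a decreasing sequence of sets with empty intersection. Every free ultrafilter on $\mathbb N$ has this property.

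### Previous results

Daws [1] proved that $L^1(G)$ is not ultra-amenable when the locally compact group $G$ is infinite and is abelian, compact, discrete or "relatively [IN]". He conjectured that this holds for every infinite $G$. Soroushmehr [15] proved the conjecture using approximation by Lie groups.

Forrest, Runde and Schlitt [7] conjectured that the Fourier algebra $A(G)$ is operator ultra-amenable only for finite $G$. They showed that $G$ must be discrete and amenable, with no infinite abelian subgroup. They deduced the conjecture for linear groups, elementary amenable groups and groups of polynomial growth. To my knowledge the general case has remained open.

For general Banach algebras, [1, Theorem 5.6] proposed an intrinsic characterisation of ultra-amenability. The erratum to [1] retains it only for algebras whose ultrapowers have the bounded approximation property. It also withdraws the claim from [2] that ultra-amenability is equivalent to amenability of all $\ell^\infty(I,A)$, and asks whether that claim is true.

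### New results

A **positive $L^1$-algebra** is a Banach algebra $(A,*)$ whose underlying Banach space is the predual $M_*$ of a von Neumann algebra, and in which $x*y\ge0$ whenever $x,y\ge0$. We call it *completely contractive* if it is so for the canonical operator space structure of $M_*$.

This class contains the Lau algebras [12], that is, the Banach algebras $M_*$ on which $1\in M$ is multiplicative. Indeed, in that case $\|x*y\|\le\langle x*y,1\rangle$ for $x,y\ge0$, which forces $x*y\ge0$. Examples are $L^1(G)$, $M(G)$, $A(G)$, $B(G)$, hypergroup algebras, and $L^1(\mathbb G)$ for a locally compact quantum group $\mathbb G$. The class also contains the weighted algebras $L^1(G,w)$ and $\ell^1(S,w)$, for any semigroup $S$.

**Theorem A.** *Let $(A_i)_{i\in I}$ be positive $L^1$-algebras, let $\mathcal U$ be a countably incomplete ultrafilter on $I$, and put $B=\prod_{\mathcal U}A_i$. Suppose either that $B$ is amenable, or that the $A_i$ are completely contractive and $B$ is operator amenable. Then $B$ is finite-dimensional. Equivalently, $\lim_{\mathcal U}\dim A_i<\infty$.*

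A finite-dimensional algebra equals its ultrapowers, and it is amenable, or operator amenable, exactly when it is semisimple. Group algebras, Fourier algebras and quantum group algebras are semisimple in the finite case. We therefore obtain the following.

**Corollary.** *A positive $L^1$-algebra is ultra-amenable if and only if it is finite-dimensional and semisimple. In the completely contractive case the same holds for operator ultra-amenability. Moreover:*

1. *For every locally compact group $G$, the algebra $A(G)$ is operator ultra-amenable if and only if $G$ is finite.*
2. *For every locally compact quantum group $\mathbb G$, the algebra $L^1(\mathbb G)$ is ultra-amenable, or operator ultra-amenable, if and only if $\mathbb G$ is finite.*
3. *For locally compact groups $G_k$ and a free ultrafilter $\mathcal U$ on $\mathbb N$, the algebra $\prod_{\mathcal U}L^1(G_k)$ is amenable if and only if $\lim_{\mathcal U}|G_k|<\infty$.*

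The second theorem concerns arbitrary Banach algebras. Write $\Delta$ for the multiplication map. The algebra $A$ is *$C$-amenable* if there is a net $(\tau_\alpha)$ in $A\widehat\otimes A$ with
$$\|\tau_\alpha\|\le C,\qquad x\cdot\tau_\alpha-\tau_\alpha\cdot x\to0,\qquad \Delta(\tau_\alpha)x\to x\quad(x\in A).\tag{1}$$
Amenability is equivalent to $C$-amenability for some $C$ [10]. Operator amenability is equivalent to the same condition in the operator projective tensor product [14].

For $u$ in the algebraic tensor product $A\otimes A$, put
$$\pi_N(u)=\inf\Big\{\sum_{k=1}^N\|a_k\|\|b_k\| : u=\sum_{k=1}^Na_k\otimes b_k\Big\},\qquad\inf\emptyset=\infty .$$

**Theorem B.** *For a Banach algebra $A$ and $C>0$, the following are equivalent.*

1. *$A_{\mathcal U}$ is $C$-amenable for some countably incomplete $\mathcal U$.*
2. *Every ultrapower of $A$ is $C$-amenable.*
3. *$\ell^\infty(I,A)$ is $C$-amenable for every set $I$.*
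4. *For every $n$ and $\varepsilon>0$ there is $N$ such that, for all $x_1,\dots,x_n$ in the unit ball of $A$, some $\tau\in A\otimes A$ satisfies*
$$\pi_N(\tau)<C+\varepsilon,\qquad \pi_N(x_j\cdot\tau-\tau\cdot x_j)<\varepsilon,\qquad\|\Delta(\tau)x_j-x_j\|<\varepsilon\quad(j\le n).$$

The proof of Theorem A uses neither Haar measure nor the structure theory of groups. Amenability bounds the length of chains of one-sided ideals of the form $pBp$ (Section 3). In an ultraproduct this yields a uniform finiteness property of left and right multiplication (Section 5). A Perron–Frobenius argument shows that two commuting families with this property exist only in finite dimension (Section 4). Theorem B is proved independently in Section 6.

## 2. Preliminaries

Throughout, $M$ is a von Neumann algebra, *state* means normal state, and $s(\cdot)$ denotes the support projection. Expressions such as $pxp$, with $p\in M$ and $x\in M_*$, refer to the usual $M$-bimodule structure.

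We use the following standard facts [16, Chapter III, §§2 and 4].

* **(F1)** If $D$ is a C\*-algebra, every norm-closed $D$-sub-bimodule of $D^*$ equals $zD^*$ for a central projection $z\in D^{**}$. It is thus the predual of $zD^{**}$, with the order inherited from $D^*$.
* **(F2)** $M^*$ is the $\ell^1$-direct sum of its normal and singular parts, and both projections are positive.
* **(F3)** Positive $x,y\in M_*$ have orthogonal supports if and only if $\|x-y\|=\|x\|+\|y\|$.

We also use the following observation.

* **(F4)** If $\omega\in M_*^+$ is faithful and $(a_k)$ is a bounded sequence in $M_+$ with $\omega(a_k)\to0$, then $a_k\to0$ weak\*. Indeed, every cluster point is positive and is annihilated by $\omega$.

The **overlap** of positive $x,y\in M^*$ is
$$o(x,y)=\inf_{0\le a\le1}\big(\langle x,a\rangle+\langle y,1-a\rangle\big)=\tfrac12\big(\|x\|+\|y\|-\|x-y\|\big).\tag{2}$$
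To see the equality, write $a=(1-h)/2$ with $h$ a self-adjoint contraction. The overlap is increasing and $1$-Lipschitz in each variable. For normal $x,y$, it vanishes exactly when $s(x)\perp s(y)$.

Let $T$ be a positive operator on $M_*$. A projection $p\in M$ is **$T$-invariant** if $T(pM_*p)\subseteq pM_*p$. Testing on positive functionals shows that this is equivalent to $p\,T^*(1-p)\,p=0$, and hence to
$$T^*(1-p)\in(1-p)M(1-p).\tag{3}$$

**Lemma 1.** *Let $T$ be a positive operator on $M_*$.*

(a) *If $H\subseteq M_*^+$ and $TH\subseteq H$, then $\bigvee_{x\in H}s(x)$ is $T$-invariant.*

(b) *If $F\subseteq M_+$ and $T^*F\subseteq F$, then $1-\bigvee_{g\in F}s(g)$ is $T$-invariant.*

*Proof.* In each case call the projection $p$. In (a), every $x\in H$ annihilates the positive element $a=T^*(1-p)$. Hence $as(x)=0$ for all $x\in H$, and so $ap=0$. In (b), a positive $x$ satisfies $s(x)\le p$ exactly when it annihilates $F$, and $T$ preserves this property. ∎

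## 3. Amenability bounds chains

For a positive $L^1$-algebra $B$, put $L_ax=a*x$ and
$$\mathcal L(B)=\{\mathrm{id}\}\cup\{L_a:a\ge0,\ \|a\|\le1\}.$$
Define $\mathcal R(B)$ in the same way using right multiplications. These are semigroups of positive contractions, and they commute with each other.

The next lemma is in the spirit of the finiteness results of Duncan and Paterson for semigroup algebras [3], and of the estimates in [8] for algebras graded over semilattices.

**Lemma 2.** *Let $B=M_*$ be a positive $L^1$-algebra with a net satisfying (1). If $B$ is completely contractive, the net may instead lie in the operator projective tensor product. If $0=p_0<p_1<\dots<p_n$ are $\mathcal L(B)$-invariant projections, then $n\le C$.*

*Proof.* Put $q_j=p_j-p_{j-1}$, $D_j(b)=q_jbq_j$ and $\Phi_j=\Delta\circ(\mathrm{id}\otimes D_j)$.

For $h_j\in M$ we have $\|\sum_jq_jh_jq_j\|\le\max_j\|h_j\|$. By duality, $\sum_j\|D_jb\|\le\|b\|$. Consequently
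$$\sum_j\|\Phi_j(\tau)\|\le\sum_j\|(\mathrm{id}\otimes D_j)\tau\|\le\|\tau\|.\tag{4}$$
For the Banach projective norm, this follows by checking elementary tensors. The operator projective tensor product is $(M\overline\otimes M)_*$ by [4, Theorem 7.2.4]. There we apply the same duality argument to the projections $1\otimes q_j$.

We claim that
$$\langle a*D_j(v),q_j\rangle=\langle a*v,q_j\rangle\qquad(a\in B,\ v\in p_jBp_j).\tag{5}$$
By linearity, assume $a\ge0$. The element $h=L_a^*(q_j)$ satisfies $0\le h\le L_a^*(1-p_{j-1})$, so $hp_{j-1}=0$ by (3). Hence $p_jhp_j=q_jhq_j$, which gives (5).

Choose a state $x_j$ with $s(x_j)\le q_j$. Then $b*x_j\in p_jBp_j$ for all $b\in B$. By (5), applied first to elementary tensors,
$$\langle\Phi_j(\tau_\alpha\cdot x_j),q_j\rangle=\langle\Delta(\tau_\alpha)*x_j,q_j\rangle\longrightarrow1 .$$
Since $\Phi_j(x_j\cdot\tau_\alpha)=x_j*\Phi_j(\tau_\alpha)$, condition (1) gives $\langle x_j*\Phi_j(\tau_\alpha),q_j\rangle\to1$. Thus $\liminf_\alpha\|\Phi_j(\tau_\alpha)\|\ge1$ for each $j$, and (4) gives $n\le C$. ∎

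## 4. A rigidity theorem for commuting positive operators

**Definition.** Let $n\ge2$ and $\delta>0$. A set $\mathcal S$ of positive contractions on $M_*$ is **$(n,\delta)$-narrow** if, for all states $x_1,\dots,x_n$, there are $j<l$ and $T\in\mathcal S$ with $o(Tx_j,x_l)\ge\delta$. It is **narrow** if this holds for some $n$ and $\delta$.

**Lemma 3.** *Let $\mathcal S$ be $(n,\delta)$-narrow and $M\ne0$.*

(a) *Every chain $0=p_0<\dots<p_m$ of $\mathcal S$-invariant projections has $m<n$.*

(b) *There is $t\in M_*^+$ such that, for every state $\nu$, there are $T,T'\in\mathcal S$ with $o(Tt,\nu)\ge\delta$ and $o(T'\nu,t)\ge\delta$.*

(c) *Let $p$ be $\mathcal S$-invariant and $q=1-p$. The restrictions of the operators in $\mathcal S$ to $pM_*p=(pMp)_*$ form an $(n,\delta)$-narrow set. So do their compressions $x\mapsto q(Tx)q$ on $qM_*q=(qMq)_*$. The adjoint of the compression of $T$ is $T^*|_{qMq}$.*

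*Proof.* (a) Choose states $x_j$ supported under $p_j-p_{j-1}$. For $j<l$ and $T\in\mathcal S$ we have $s(Tx_j)\le p_j\perp s(x_l)$. This is incompatible with $m\ge n$.

(b) Choose a longest sequence of states $x_1,\dots,x_m$ such that $o(Tx_j,x_l)<\delta$ for all $j<l$ and $T\in\mathcal S$. It exists, and $1\le m<n$. Put $t=\sum_jx_j$. Appending $\nu$ to the sequence gives $j$ and $T$ with $o(Tx_j,\nu)\ge\delta$. Prepending $\nu$ gives $l$ and $T'$ with $o(T'\nu,x_l)\ge\delta$. Now use monotonicity of $o$.

(c) The statement about restrictions follows from the norm formula in (2). Positivity and (3) give $T^*(qMq)\subseteq qMq$, which identifies the adjoint of the compression. Finally, let $x,y\ge0$ with $s(x)\le q$. The overlap of $qyq$ and $x$, computed in $qMq$, is
$$\inf_{0\le a\le q}\big(\langle y,a\rangle+\langle x,1-a\rangle\big)\ge o(y,x).$$
So the compressions are $(n,\delta)$-narrow. ∎

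**Theorem 4.** *Let $\mathcal L$ and $\mathcal R$ be narrow sets of positive contractions on $M_*$, with $LR=RL$ for all $L\in\mathcal L$ and $R\in\mathcal R$. Then $M$ is finite-dimensional.*

*Proof.* We may use the same $(n,\delta)$ for both sets. We begin with two reductions.

**Reduction to separable predual and countable families.** Suppose $M$ is infinite-dimensional. Start with an infinite-dimensional separable closed subspace $Y_1\subseteq M_*$. Given $Y_k$, fix a countable dense subset $Z_k\subseteq Y_k$. Choose the following objects, each containing its predecessor:

* a separable C\*-subalgebra $D_k\subseteq M$ containing $1$, with $\|y|_{D_k}\|=\|y\|$ for all $y\in Z_k$;
* a countable set $\Sigma_k$ of states such that, for $y\in Z_k$, the distance from $y$ to $\Sigma_k$ exceeds its distance to the set of all states by at most $1/k$;
* countable sets $\mathcal L_k\subseteq\mathcal L$ and $\mathcal R_k\subseteq\mathcal R$ that witness narrowness for all $n$-tuples from $\Sigma_k$.

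Let $Y_{k+1}$ be the closed span of $D_kY_kD_k$, $\Sigma_k$, $\mathcal L_kY_k$ and $\mathcal R_kY_k$.

Let $Y$ and $D$ be the closures of $\bigcup Y_k$ and $\bigcup D_k$. Restriction embeds $Y$ isometrically as a closed sub-bimodule of $D^*$. By (F1), $Y$ is the predual of a von Neumann algebra. Its order agrees with the order inherited from $M_*$, because in both cases positivity means $\|y\|=\langle y,1\rangle$. Overlaps agree by (2).

The set $\bigcup\Sigma_k$ is dense in the states of $Y$. Hence $\bigcup\mathcal L_k$ and $\bigcup\mathcal R_k$ restrict to commuting $(n,\delta/2)$-narrow sets on the infinite-dimensional separable space $Y$. It therefore suffices to prove the theorem when $M_*$ is separable and $\mathcal L$, $\mathcal R$ are countable.

**Reduction to the irreducible case.** We induct on the maximal length of a chain of $(\mathcal L\cup\mathcal R)$-invariant projections. This length is finite by Lemma 3(a).

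Suppose $p\ne0,1$ is such a projection, and put $q=1-p$. Lemma 3(c) gives commuting narrow families on $(pMp)_*$ and on $(qMq)_*$. An invariant projection of the first system is invariant in $M$. If $e$ is invariant for the second, then $p+e$ is invariant in $M$ by (3). So both systems have smaller maximal chain length, and by induction $pMp$ and $qMq$ are finite-dimensional. Then $1$ is a finite sum of minimal projections, so $M$ is finite-dimensional.

We may thus assume that $M\neq0$ and that only $0$ and $1$ are invariant under $\mathcal L\cup\mathcal R$.

**Setup.** Enumerate $\mathcal L=\{L_1,L_2,\dots\}$ and put $S_0=\mathrm{id}+\sum_k2^{-k}L_k$. Since $\|S_0^jx\|\ge\|x\|$ for $x\ge0$, the spectral radius $r$ of $S_0$ is at least $1$. Put $S=S_0/r$.

The operator $S$ is positive, has spectral radius $1$, and commutes with $\mathcal R$. Each $L_k$ is dominated by a multiple of $S$, so every $S$-invariant projection is $\mathcal L$-invariant. Therefore:

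* **(i)** chains of $S$-invariant projections have bounded length;
* **(ii)** only $0$ and $1$ are invariant under both $S$ and $\mathcal R$.

Fix $t$ as in Lemma 3(b) for the family $\mathcal R$.

**Step 1. There are states $u_k$ and positive norm-one elements $h_k\in M$ with $\|Su_k-u_k\|\to0$ and $\|S^*h_k-h_k\|\to0$.**

For $\lambda>1$, consider the positive operator $Q_\lambda=(\lambda-S)^{-1}=\sum_{j\ge0}\lambda^{-j-1}S^j$. Suppose $\|Q_\lambda v\|\le K$ for all states $v$ and all $\lambda$ near $1$. The norm is additive on positive elements, so letting $\lambda\downarrow1$ gives $\sum_j\|S^jv\|\le K$. Hence $\sum_j\|S^jx\|\le4K\|x\|$ for all $x$. For every $|z|=1$, the series $\sum_jz^{-j-1}S^j$ then converges strongly to an inverse of $z-S$. This is impossible, because $S$ has spectral radius $1$.

So there are $\lambda_k\downarrow1$ and states $v_k$ with $\|Q_{\lambda_k}^*1\|\ge\|Q_{\lambda_k}v_k\|\to\infty$. Take
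$$u_k=\frac{Q_{\lambda_k}v_k}{\|Q_{\lambda_k}v_k\|},\qquad h_k=\frac{Q_{\lambda_k}^*1}{\|Q_{\lambda_k}^*1\|}.$$
Then $(\lambda_k-S)u_k\to0$ and $(\lambda_k-S^*)h_k\to0$, as required.

**Step 2. There are $c>0$ and $f\in M$ with $c1\le f\le1$ and $S^*f=f$.**

Let $F=\{g\in M:0\le g\le1,\ S^*g=g\}$. This set is convex, and it is compact and metrisable in the weak\* topology. Also $R^*F\subseteq F$ for $R\in\mathcal R$.

Choose states $\nu_k$ with $\langle\nu_k,h_k\rangle\to1$, and $R_k\in\mathcal R$ with $o(R_kt,\nu_k)\ge\delta$. Taking $a=h_k$ in (2) gives $\liminf_k\langle t,R_k^*h_k\rangle\ge\delta$. By Step 1 and commutation, any weak\* cluster point of $(R_k^*h_k)$ lies in $F$. Hence $F\ne\{0\}$.

Let $f_0=\sum_{k\ge1}2^{-k}f_k$, where $(f_k)$ is weak\* dense in $F$. Then $f_0\in F$ and $s(f_0)=\bigvee_{g\in F}s(g)\ne0$. Lemma 1(b) and (ii) give $s(f_0)=1$. We can therefore choose $\eta>0$ such that the spectral projection $e=1_{[\eta,1]}(f_0)$ satisfies $\langle t,1-e\rangle\le\delta/2$.

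Given a state $\nu$, choose $R\in\mathcal R$ with $o(R\nu,t)\ge\delta$. By (2), $\langle R\nu,e\rangle\ge\delta/2$, so
$$\langle\nu,R^*f_0\rangle\ge c:=\eta\delta/2 .$$
Apply the minimax theorem to the bilinear pairing between the convex set of states and the weak\* compact convex set $F$. This gives
$$\max_{g\in F}\inf_\nu\langle\nu,g\rangle=\inf_\nu\max_{g\in F}\langle\nu,g\rangle\ge c .$$
A maximiser is the required $f$.

**Step 3. The cone $H=\{x\in M_*^+:Sx=x\}$ contains a faithful element $m_0$.**

Choose $R_k\in\mathcal R$ with $o(R_ku_k,t)\ge\delta$. Let $\bar m\in M^*$ be a weak\* cluster point of $(R_ku_k)$. Then $\bar m\ge0$ and $S^{**}\bar m=\bar m$. The first formula in (2) gives $o(\bar m,t)\ge\delta$. By (F2) and the second formula in (2), $\bar m$ is not singular. So its normal part $m$ is nonzero.

From $0\le m\le\bar m$ we get $Sm\le\bar m$. Taking normal parts gives $Sm\le m$. But $\langle m-Sm,f\rangle=0$ and $f\ge c1$, so $Sm=m$. Thus $H\ne\{0\}$.

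Let $m_0=\sum_k2^{-k}x_k$, where $(x_k)$ is norm dense in $\{x\in H:\|x\|\le1\}$. Then $m_0\in H$ and $s(m_0)=\bigvee_{x\in H}s(x)$. Both $S$ and $\mathcal R$ preserve $H$, so Lemma 1(a) and (ii) give $s(m_0)=1$.

**Step 4. There is $\kappa>0$ such that $\langle m_0,g\rangle\ge\kappa\|g\|$ whenever $g\ge0$ and $S^*g=g$.**

We use the familiar Jordan structure on the fixed points of a positive map (compare [5]). Define
$$\Theta(a)=f^{-1/2}S^*(f^{1/2}af^{1/2})f^{-1/2},\qquad\omega(a)=\langle m_0,f^{1/2}af^{1/2}\rangle .$$
The map $\Theta$ is normal, positive and unital. The functional $\omega$ is normal and faithful, and $\omega\circ\Theta=\omega$.

Let $J=\{a=a^*:\Theta(a)=a\}$. For $a\in J$, Kadison's inequality [11] gives $\Theta(a^2)\ge\Theta(a)^2=a^2$. Applying $\omega$ shows that equality holds. Thus $J$ is a weak\* closed real subspace that contains $1$ and is closed under squares. It is therefore closed under $a\circ b=(ab+ba)/2$, under real polynomials, and under
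$$(a,b)\mapsto aba=2a\circ(a\circ b)-a^2\circ b.$$
Being weak\* closed, it contains the spectral projections of its elements.

If $e\in J$ is a projection, then $S^*$ fixes $f^{1/2}ef^{1/2}$. By Lemma 1(b), the projection $1-s(f^{1/2}ef^{1/2})$ is $S$-invariant. Since $f$ is invertible, $s(f^{1/2}ef^{1/2})$ is the projection onto $f^{1/2}(\operatorname{ran}e)$, which increases strictly with $e$. By (i), chains of projections in $J$ have bounded length.

Call a projection $e\in J$ *bad* if there are $a_k\in J$ with $0\le a_k\le e$, $\|a_k\|=1$ and $\omega(a_k)\to0$. If the assertion of Step 4 fails, then conjugating by $f^{-1/2}$ and normalising shows that $1$ is bad. In that case there is a minimal bad projection $e$. Let $(a_k)$ be a corresponding sequence. By (F4), $a_k\to0$ weak\*.

Fix $l$ with $2\omega(a_l)<\omega(e)$, and put $e_1=1_{[1/2,1]}(a_l)$ and $e_2=e-e_1$. We have $0\ne e_1\le e$ and $\omega(e_1)\le2\omega(a_l)<\omega(e)$. So $e_1$ and $e_2$ are projections in $J$, both strictly smaller than $e$. For every $k$,
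$$1=\|a_k^{1/2}(e_1+e_2)a_k^{1/2}\|\le\|e_1a_ke_1\|+\|e_2a_ke_2\| .$$
Hence, for some $i\in\{1,2\}$, we have $\|e_ia_ke_i\|\ge1/2$ along a subsequence. These elements lie in $J$ and tend to $0$ weak\*. After normalisation they show that $e_i$ is bad. This contradicts minimality and proves Step 4.

**Step 5. Conclusion.**

For $K\in\mathbb N$, let $w_K=(t-Km_0)_+$ and $e_K=s(w_K)$. Then
$$0\le\|w_K\|=\langle t,e_K\rangle-K\langle m_0,e_K\rangle .$$
So $\langle m_0,e_K\rangle\le\|t\|/K$. By (F4), $e_K\to0$ weak\*, and hence $\|w_K\|\to0$. Fix $K$ with $\|w_K\|\le\delta/2$, and note that $t\le Km_0+w_K$.

Suppose $M$ is infinite-dimensional. Then it contains an infinite sequence $(p_k)$ of nonzero orthogonal projections. Choose states $\nu_k$ supported under $p_k$, and $R_k\in\mathcal R$ with $o(R_kt,\nu_k)\ge\delta$. Taking $a=p_k$ in (2) gives $\langle R_kt,p_k\rangle\ge\delta$. Therefore
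$$\langle R_km_0,p_k\rangle\ge\frac{\delta}{2K}.$$

Since $0\le(S^*)^jp_k\le f/c$ for all $j$, the averages $N^{-1}\sum_{j<N}(S^*)^jp_k$ have a weak\* cluster point $g_k$ as $N\to\infty$. It satisfies $g_k\ge0$, $S^*g_k=g_k$, and $\langle x,g_k\rangle=\langle x,p_k\rangle$ for all $x\in H$.

Taking $x=R_km_0$ gives $\|g_k\|\ge\delta/(2K\|m_0\|)$. Taking $x=m_0$ gives $\langle m_0,g_k\rangle=\langle m_0,p_k\rangle\to0$. This contradicts Step 4. ∎

## 5. Proof of Theorem A

**The ultraproduct is a positive $L^1$-algebra.** We recall the construction of Groh [9] and Raynaud [13]. Write $A_i=(M_i)_*$, and let $D=\prod_{\mathcal U}M_i$ be the C\*-ultraproduct. The natural pairing embeds $B$ isometrically as a closed sub-bimodule of $D^*$. By (F1), $B=M_*$ for a von Neumann algebra $M$.

Families of positive elements clearly represent positive elements of $B$. Conversely, a positive $x\in B$ has a self-adjoint representative $(x^i)$, and
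$$2\|(x^i)_-\|=\|x^i\|-\langle x^i,1\rangle\to0\quad\text{along }\mathcal U .$$
So $x$ has a positive representative. It follows that $B$ is a positive $L^1$-algebra. After normalising, states of $B$ are represented by states, and every $T\in\mathcal L(B)$ is induced by a family $T_i\in\mathcal L(A_i)$. By (2), $o(x,y)=\lim_{\mathcal U}o(x^i,y^i)$ for positive representatives.

In the operator case we also need the embedding $B\subseteq D^*$ to be completely isometric. By Smith's lemma [4, Proposition 2.2.2], the cb-norm of a map into $\mathbb M_k$ is the norm of its $k$-th amplification. Since $\mathbb M_k(D)=\prod_{\mathcal U}\mathbb M_k(M_i)$, the norm of $(x^i)\in\mathbb M_k(B)$ in $\mathbb M_k(D^*)=CB(D,\mathbb M_k)$ is $\lim_{\mathcal U}\|x^i\|$. Thus the ultraproduct operator space structure on $B$ is that of $M_*$.

Under either hypothesis, therefore, Lemma 2 applies to $B$ with some constant $C$. Fix an integer $n>\max(C,1)$.

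**The family $\mathcal L(B)$ is narrow.** Let $I_\delta$ be the set of $i$ for which $\mathcal L(A_i)$ is $(n,\delta)$-narrow. We claim that $I_\delta\in\mathcal U$ for some $\delta>0$.

Suppose not. By countable incompleteness, there are sets $U_1\supseteq U_2\supseteq\cdots$ in $\mathcal U$ with empty intersection and with $U_k\cap I_{1/k}=\emptyset$. For $i\in U_k\setminus U_{k+1}$, choose states $x_1^i,\dots,x_n^i$ with
$$o(Tx_j^i,x_l^i)<1/k\qquad(j<l,\ T\in\mathcal L(A_i)).$$
These define states $x_1,\dots,x_n$ of $B$ with $o(Tx_j,x_l)=0$ for all $j<l$ and $T\in\mathcal L(B)$. Put $p_0=0$ and
$$p_l=\bigvee\{s(Tx_j):j\le l,\ T\in\mathcal L(B)\}.$$
Since $\mathcal L(B)$ is a semigroup, each $p_l$ is $\mathcal L(B)$-invariant by Lemma 1(a). Moreover $s(x_l)\le p_l$ and $s(x_l)\perp p_{l-1}$. So $p_0<p_1<\dots<p_n$, contradicting Lemma 2. This proves the claim.

Now take $n$ states of $B$ and represent them by states. For each $i\in I_\delta$, choose a pair $j<l$ and an operator $T_i$ witnessing narrowness. On some set in $\mathcal U$ the pair is constant, and the $T_i$ are either all the identity or all left multiplications. The induced $T\in\mathcal L(B)$ satisfies $o(Tx_j,x_l)\ge\delta$. So $\mathcal L(B)$ is narrow.

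**End of the proof.** Reversing the products preserves all the hypotheses, because the flip is an isometry of both projective tensor products. Hence $\mathcal R(B)$ is also narrow. It commutes with $\mathcal L(B)$, so Theorem 4 shows that $B$ is finite-dimensional. ∎

**Remarks.** Positivity of the product is not sufficient without the $L^1$-geometry, since commutative C\*-algebras are ultra-amenable.

Amenability cannot be replaced in Theorem A by biprojectivity or by weak amenability. Any $M_*$ is a Lau algebra under $x*y=\langle y,1\rangle x$, and its ultrapowers have the same form. For a state $x_0$, the map $x\mapsto x\otimes x_0$ is a bimodule right inverse of $\Delta$. So all these algebras are biprojective, and hence weakly amenable.

I do not know whether the positivity assumption in Theorem A can be removed.

## 6. Proof of Theorem B

For vectors $y_l,z_l,e_r$ in a Banach space and scalars $c_{lr}$, where $1\le l,r\le L$, we have the identity
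$$\sum_ly_l\otimes z_l=\sum_l\Big[y_l-\sum_rc_{lr}e_r\Big]\otimes z_l+\sum_re_r\otimes\Big[\sum_lc_{lr}z_l\Big].\tag{6}$$
If the left side is zero, we can choose $\|e_r\|\le1$ and $|c_{lr}|\le\|y_l\|$ so that every bracket vanishes. Indeed, take an Auerbach basis of $\operatorname{span}\{y_l\}$ and the coordinates of the $y_l$ in that basis, and pad both with zeros. Call such a pair $(e,c)$ a *certificate* for the relation $\sum_ly_l\otimes z_l=0$.

The implication 3 ⇒ 2 holds because $A_{\mathcal U}$ is a quotient of $\ell^\infty(I,A)$. The implication 2 ⇒ 1 is trivial.

**1 ⇒ 4.** Suppose condition 4 fails for some $n$ and $\varepsilon$. By countable incompleteness, choose integers $N(i)\to\infty$ along $\mathcal U$. For each $i$, choose $x_1^i,\dots,x_n^i$ in the unit ball for which no $\tau$ satisfies the three inequalities with $N=N(i)$. Put $x_j=(x_j^i)\in A_{\mathcal U}$.

Use $C$-amenability of $A_{\mathcal U}$ and the density of algebraic tensors. We obtain an integer $N$, a tensor $\tau=\sum_{k\le N}a_k\otimes b_k$, and elements $u_{jk},v_{jk}\in A_{\mathcal U}$ such that, for all $j$,
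$$\sum_k\|a_k\|\|b_k\|<C+\varepsilon,\qquad\sum_k\|u_{jk}\|\|v_{jk}\|<\varepsilon,\qquad\|\Delta(\tau)x_j-x_j\|<\varepsilon,\tag{7}$$
and
$$\sum_{k\le N}\big(x_ja_k\otimes b_k-a_k\otimes b_kx_j-u_{jk}\otimes v_{jk}\big)=0.\tag{8}$$

Choose a certificate for each relation (8), with $L=3N$, and choose bounded representatives of all the vectors involved. Now apply (6) at coordinate $i$. Its brackets tend to zero along $\mathcal U$. So the left side of (8), formed at coordinate $i$, has $\pi_{6N}$ tending to zero.

Since $\pi_{7N}(u+v)\le\pi_N(u)+\pi_{6N}(v)$, the tensor $\tau^i=\sum_ka_k^i\otimes b_k^i$ satisfies the three inequalities of condition 4 with $7N$ in place of $N$, for all $i$ in some member of $\mathcal U$. Some such $i$ has $N(i)\ge7N$, which is a contradiction.

**4 ⇒ 3.** Let $x_1,\dots,x_n$ lie in the unit ball of $P=\ell^\infty(I,A)$. Let $0<\varepsilon<1$, and take $N$ from condition 4.

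At each coordinate $i$, choose vectors in $A$ satisfying (7) and (8). Rescale them so that $\|a_k^i\|=\|b_k^i\|$ and $\|u_{jk}^i\|=\|v_{jk}^i\|$. All these norms are then at most $\sqrt{C+1}$. Also choose certificates for the $n$ relations (8) at each coordinate. All the chosen vectors assemble into elements of $P$.

The certificate coefficients, together with the norms of $a_k^i,b_k^i,u_{jk}^i,v_{jk}^i$, form finitely many bounded scalar functions of $i$. Given $\eta>0$, partition $I$ into finitely many nonempty sets $I_s$ on which each of these functions oscillates by at most $\eta$. Put
$$P_s=\ell^\infty(I_s,A),\qquad\tau_s=\sum_ka_k|_{I_s}\otimes b_k|_{I_s}.$$

Apply (6) in $P_s$ to the left side of (8), with the scalar coefficients frozen at one point of $I_s$. Every bracket has norm $O(\eta)$, with a constant depending only on $N$ and $C$. Likewise, passing to supremum norms over $I_s$ changes the two sums in (7) by $O(\eta)$. For small $\eta$ we therefore have, for all $s$ and $j$,
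$$\|\tau_s\|_\pi<C+2\varepsilon,\qquad\|x_j\cdot\tau_s-\tau_s\cdot x_j\|_\pi<2\varepsilon .$$

To combine the pieces we use the standard estimate
$$\Big\|\sum_sw_s\Big\|_{P\widehat\otimes P}\le\max_s\|w_s\|_{P_s\widehat\otimes P_s}\qquad(w_s\in P_s\otimes P_s).\tag{9}$$
To prove it, suppose that all $\|w_s\|<1$. Write $w_s=\mathbb E(\alpha_s\otimes\beta_s)$, where $\alpha_s,\beta_s$ are finitely valued random elements of the unit ball of $P_s$. Take independent uniform signs $\sigma_s$, independent also of these elements. Then
$$\sum_sw_s=\mathbb E\Big[\Big(\sum_s\sigma_s\alpha_s\Big)\otimes\Big(\sum_s\sigma_s\beta_s\Big)\Big].$$
Both factors lie in the unit ball of $P$, which proves (9).

By (9), the tensor $\tau=\sum_s\tau_s$ satisfies $\|\tau\|_\pi<C+2\varepsilon$ and $\|x_j\cdot\tau-\tau\cdot x_j\|_\pi<2\varepsilon$. The bound $\|\Delta(\tau)x_j-x_j\|\le\varepsilon$ holds coordinatewise. Multiplying $\tau$ by $C/(C+2\varepsilon)$ and letting $\varepsilon\to0$ shows that $P$ is $C$-amenable. ∎
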